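# Exact correction of correlated errors in multi-qubit systems with smooth pulses of optimal cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Always-on couplings split the transition of a qubit into several lines, and slow noise broadens each line. We prove that one smooth pulse can implement any single-qubit gate exactly at any finite set of lines, and to any prescribed order around each of them. We also determine the cost for every spectrum. At fixed root-mean-square drive $\bar\Omega$, one scalar equation gives the shortest duration of a NOT gate within a factor of 13, and that of any other non-diagonal gate within a constant factor. A counting rule solves this equation up to universal constants. For $N$ conditions the duration lies between the orders $\sqrt N/\bar\Omega$ and $N/\bar\Omega$, however close the lines are. As a consequence, bipartite arrays of bounded degree with fixed ZZ couplings admit exact parallel gates in a time independent of their size and coupling strengths.

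---

Quantum error correction works best when different qubits fail independently. Residual couplings spoil this. The frequency of a driven qubit depends on the states of its neighbours, so a plain pulse entangles it with them. Tunable couplers reduce the effect at a cost in hardware. The alternative is to leave the couplings on and shape the pulse.

Deng, Hai, Li and Song [1] developed this alternative in two regimes. For an *intruder*, which splits the line, they found targeted-correction gates (TCG) by numerical search. For *spectators*, which broaden it, they gave error-robust gates (ERG) of first and second order. Robust control is known to be possible to arbitrary accuracy [2] and to arbitrary order [3,4]. Inverse scattering gives minimum-energy pulses for a prescribed excitation profile, in general of infinite duration [5]. Shortest pulses have been studied for a few offsets [6], and numerically up to fourth order in the detuning [7]. Recent general speed limits concern first-order robustness [8,9]. Fixed-coupling arrays [10] and the growth of control time with ensemble size [11] have been treated numerically. To our knowledge, no earlier work gives matching bounds on the duration of an exact gate for an arbitrary set of lines.

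In this paper we give such bounds, treating TCG and ERG as one interpolation problem. We show that the nonlinear problem costs the same as its linear-response version, up to constants. We then evaluate the linear cost for every spectrum. All results are analytical.

***Errors in a multi-qubit system.—*** Let the target couple to $d$ undriven neighbours through $\frac12\sum_iJ_i\,\sigma_z^{(i)}\sigma_z$. In each configuration of the neighbours it evolves under

$$
H_\delta(t)=\begin{pmatrix}\delta/2&\Omega^*(t)\\ \Omega(t)&-\delta/2\end{pmatrix},\qquad \delta=\sum_i\pm J_i . \tag{1}
$$

Spectators and slow noise shift $\delta$ by a small unknown amount. A pulse is a complex function $\Omega\in L^2(0,T)$. Its propagator $U(\delta)$ is an entire function of $\delta$, and its energy is $E=\int_0^T|\Omega|^2dt$.

Let $\Lambda=(\delta_1,\dots,\delta_N)$ be a list of real detunings, with repetitions allowed. We write $f\equiv g$ if $f-g$ has a zero of order at least $m$ at each value listed $m$ times. The pulse *implements* $V\in SU(2)$ if $U\equiv V$.

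Distinct entries describe a TCG in which the conditional phase is also removed. One entry repeated $m$ times describes an ERG of order $m-1$. Since $\|\partial_\delta^mU\|\le(T/2)^m$ for real $\delta$, an $m$-fold entry $\delta_j$ gives the plateau

$$
\|U(\delta)-V\|\le \frac{(T|\delta-\delta_j|/2)^m}{m!}. \tag{2}
$$

Let $\mathcal P$ be the span of the functions $s^re^{i\delta_js}$, with $r$ less than the multiplicity of $\delta_j$. Define the *linear cost*

$$
K(\tau)=\min\Big\{\int_0^\tau|k|^2ds:\ 1+\int_0^\tau k(s)e^{i\delta s}ds\equiv0\Big\}
=\max_{p\in\mathcal P}\frac{|p(0)|^2}{\int_0^\tau|p|^2ds}. \tag{3}
$$

The two forms agree because the constraint reads $p(0)+\int kp=0$ for all $p\in\mathcal P$. The function $K$ is continuous and nonincreasing, and $K(\tau)\ge1/\tau$.

For one $m$-fold line, Legendre polynomials give $K=m^2/\tau$. For distinct lines, let $G_{jl}=\int_0^\tau e^{i(\delta_j-\delta_l)s}ds$. Differentiating $\det G$ and reflecting $s\to\tau-s$ gives

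$$
K(\tau)=\sum_{j,l}(G^{-1})_{jl}=\frac{d}{d\tau}\ln\det\left[\frac{\sin[(\delta_j-\delta_l)\tau/2]}{(\delta_j-\delta_l)/2}\right]. \tag{4}
$$

Throughout, $C$ and the constants in $O(\cdot)$ and $\asymp$ are universal.

**Theorem 1.** *Let $\Lambda$, $V\in SU(2)$ and $T>0$ be arbitrary.*

*(a) Every pulse of duration $T$ that implements $V$ has $E\ge|V_{21}|^2K(T)$.*

*(b) Some infinitely differentiable pulse supported in $(0,T)$ implements $V$ with*

$$
E\le13\,K(T/13),\qquad \max_t|\Omega(t)|\le C\,K(T/26).
$$

Let $T_*$ be the infimum of the durations in which $V$ can be implemented with $E/T\le\bar\Omega^2$. Let $T_1$ be the unique root of

$$
K(T_1)=\bar\Omega^2T_1 .
$$

Theorem 1 and the monotonicity of $K$ give the speed limit

$$
|V_{21}|^2\,T_1\le T_*\le13\,T_1 . \tag{5}
$$

***Targeted-correction gates for an arbitrary spectrum.—*** We prove Theorem 1 in six steps. The bound on the peak amplitude is completed in Supplement A.

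*Step 1: kicks and polynomials.* We use the Shinnar–Le Roux correspondence [12]. For a time step $h=T/(L+1)$, put $z=e^{i\delta h}$ and

$$
R(\theta,\varphi)=\begin{pmatrix}\cos\theta&-e^{-i\varphi}\sin\theta\\ e^{i\varphi}\sin\theta&\cos\theta\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&z\end{pmatrix}.
$$

Kicks $R_l=R(\theta_l,\varphi_l)$ with $0\le\theta_l<\pi/2$ produce

$$
(A,B)^\top=R_LZR_{L-1}\cdots ZR_0\,(1,0)^\top .
$$

Here $A,B$ are polynomials of degree at most $L$, and

$$
|A|^2+|B|^2=1\ \text{ on }|z|=1,\qquad A(0)=\prod_l\cos\theta_l . \tag{6}
$$

Conversely, every such pair with $A(0)>0$ comes from kicks. Choose $R_L$ so that the second component of $R_L^{-1}(A,B)^\top$ vanishes at $z=0$. The coefficient of $z^L$ in the unitarity identity then shows that the first component has degree less than $L$. Apply $Z^{-1}$ and repeat.

Associate with the kicks the step function $\Omega_h=ie^{i\varphi_l}\theta_l/h$ on $[lh,(l+1)h)$. Its energy is $\sum\theta_l^2/h$. If $\Omega_h\to\Omega$ weakly in $L^2$ as $h\to0$, then

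$$
(A,B)^\top(e^{i\delta h})\ \longrightarrow\ e^{i\delta T/2}\,U(\delta)(1,0)^\top \tag{7}
$$

locally uniformly in complex $\delta$. To see this, pass to the interaction picture. There the kicks are generated by $\Omega_h(t)e^{-i\delta h\lfloor t/h\rfloor}$, which tends weakly to $\Omega(t)e^{-i\delta t}$. Each Dyson term converges, and the series is dominated uniformly on compact sets of $\delta$. In particular, zeros on $\Lambda$ survive the limit with their multiplicities.

*Step 2: the lower bound.* Assume $V_{21}\ne0$, and let $\Omega_h$ be the cell averages of the given pulse. Then $\sum\theta_l^2\le hE$. By Eq. (6) and Parseval's identity, the coefficients of $A-A(0)$ and $B$ have total squared norm

$$
1-A(0)^2\le\sum\theta_l^2\le hE .
$$

By Cauchy–Schwarz, the coefficients of $A-A(0)-(V_{11}/V_{21})B$ have squared norm at most $hE/|V_{21}|^2$. Divide them by $h$, regard them as a step function, and take a weak limit $k$. Since $A(0)\to1$, Eq. (7) gives

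$$
e^{i\delta T/2}\Big(U_{11}-\frac{V_{11}}{V_{21}}U_{21}\Big)=1+\int_0^Tk(s)e^{i\delta s}ds,\qquad \int_0^T|k|^2ds\le\frac{E}{|V_{21}|^2}.
$$

The left side vanishes on $\Lambda$. This proves (a).

*Step 3: a bounded interpolant.* The minimizer in Eq. (3) has no evident pointwise bound, whereas an entry of a unitary matrix must be bounded. We obtain one by averaging minimizers over their duration. The estimate is of the type introduced by Máté and Nevai [13].

Fix $\tau$, and put $h=\tau/M$ and $L=3M-1$ with $M$ large. Norms of polynomials are $L^2$ norms for the mean $\langle\cdot\rangle$ over the unit circle. Among the multiples of $\prod_j(z-e^{i\delta_jh})$ with degree at most $l$ and constant term 1, let $a_l$ have the least norm. Write $\|a_l\|^2=1+e_l$. As in Eq. (3),

$$
e_l=\max_{p\in\mathcal P}\frac{|p(0)|^2}{\sum_{n=1}^l|p(nh)|^2}. \tag{8}
$$

Thus $e_l$ is nonincreasing, and convergence of Riemann sums gives $e_M/h\to K(\tau)$.

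The reversed polynomial $z^l\overline{a_l(1/\bar z)}$ is the monic multiple of degree $l$ with least norm, because the prescribed zeros lie on the circle. It is therefore orthogonal to all multiples of lower degree. So the reversed polynomials are mutually orthogonal. Bessel's inequality in the space of polynomials of degree at most $L$ gives

$$
\sum_{l=M}^{L}\frac{|a_l(z)|^2}{1+e_l}\le L+1=3M\qquad(|z|=1).
$$

The average $a=\frac1{2M}\sum_{l=M}^La_l$ still vanishes on $\Lambda$. It satisfies

$$
a(0)=1,\qquad \|a-1\|^2\le e_M,\qquad \max_{|z|=1}|a|^2\le\tfrac32(1+e_M). \tag{9}
$$

*Step 4: exact state transfer.* Let $Q=R(\beta,\varphi)$ with $0\le\beta\le\pi/4$. For small $h$, Eq. (9) makes $1-\sin^2\!\beta\,|a|^2$ positive on the circle. By the Fejér–Riesz theorem it equals $|c|^2$ for a polynomial $c$ of degree at most $L$, with no zeros in the closed disc and $c(0)>0$. Set

$$
\binom AB=Q\binom{c}{-e^{i\varphi}\sin\beta\;a}. \tag{10}
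$$

This pair comes from kicks by Step 1. On $\Lambda$ it is proportional to the first column of $Q$.

To bound the energy, let $w=\tan^2\!\beta\,(|a|^2-1)$ and $\rho=c(0)/\cos\beta$. Then $2\ln\rho=\langle\ln(1-w)\rangle$. For small $h$ we have $w\le0.6$, and in this range $-\ln(1-w)\le w+w^2$. Since $(1+\sqrt{3/2})^2<5$, Eq. (9) also gives

$$
\langle w\rangle\le e_M\tan^2\!\beta,\qquad \langle w^2\rangle\le5e_M\tan^4\!\beta .
$$

Finally, $A(0)=\rho\cos^2\!\beta+\sin^2\!\beta\ge\rho^{\cos^2\beta}$. Using $\theta^2\le-2\ln\cos\theta$, we obtain

$$
\sum_l\theta_l^2\le-2\ln A(0)\le\sin^2\!\beta\,(1+5\tan^2\!\beta)\,e_M\le3e_M . \tag{11}
$$

A weak subsequential limit of $\Omega_h$ is therefore a pulse of duration $3\tau$ and energy at most $3K(\tau)$. By Eq. (7), its propagator $W$ obeys $(Q^{-1}W)_{21}\equiv0$. As $Q^{-1}W\in SU(2)$ for real $\delta$, the other off-diagonal entry also vanishes on $\Lambda$. Hence

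$$
W\equiv Q\,D(\delta),\qquad D\text{ diagonal},\qquad\det D\equiv1 . \tag{12}
$$

*Step 5: removing the phases.* We cancel $D$ by an echo, in the spirit of the construction of rotations from point-to-point pulses by Luy *et al.* [14]. The mirror pulse $\Omega^*(3\tau-t)$ has propagator $W^\top$. Also $DPD\equiv P$ for every antidiagonal $P$.

First take $Q=e^{-i\pi\sigma_x/4}$ and call the resulting propagator $W_0$. Then

$$
W_0^\top W_0\equiv D(-i\sigma_x)D\equiv-i\sigma_x .
$$

A constant phase shift of the drive conjugates this by a $z$ rotation. We can thus implement $S=-i\sigma_y$, and more generally $P=\mathrm{diag}(e^{-i\gamma},e^{i\gamma})\,S$ for any $\gamma$.

Given $V$, write $VS^{-1}=Q\,\mathrm{diag}(e^{-i\gamma},e^{i\gamma})\,Q^{-1}$. We may take $Q=R(\beta,\varphi)$ with $\beta\le\pi/4$, since one of the two eigenvectors has squared overlap at least $1/2$ with $(1,0)^\top$. Every $2\times2$ matrix $Y$ of determinant 1 satisfies $YSY^\top=S$. Therefore

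$$
WPW^\top\equiv QPQ^\top=Q\,\mathrm{diag}(e^{-i\gamma},e^{i\gamma})\,Q^{-1}S=V . \tag{13}
$$

These four segments last $12\tau$ and use energy at most $12K(\tau)$.

*Step 6: smoothing without loss of exactness.* Before the phase shift in Step 5, replace the pulse for $S$ by the sequence $YSY^\top$, which implements the same gate. Let $Y$ last $\tau/2$ and consist of an idle gap, a constant pulse and a second gap. Choose the constant pulse short and weak enough that:

- no entry of its propagator vanishes at any $\delta_j$;
- its amplitude is at most $K(\tau)$, and its energy is at most $K(\tau)/4$.

The whole sequence now lasts $T=13\tau$ and has energy at most $12.5K(\tau)$.

The Taylor data of $U$ on $\Lambda$ define a smooth map from $L^2(0,T)$ to a real manifold of dimension $3N$. We claim that its derivative at our pulse is onto. Let $U_1(\delta)$ be the propagator up to the start $t_1$ of a gap. A variation $v$ supported in that gap changes $U$ by

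$$
U^{-1}\,dU=-i\,U_1^{-1}\begin{pmatrix}0&\bar f\\ f&0\end{pmatrix}U_1,\qquad f(\delta)=\int v(t)e^{-i\delta(t-t_1)}dt .
$$

The Taylor data of $f$ on $\Lambda$ are arbitrary, by linear independence of the functions $t^re^{-i\delta_jt}$. So one gap supplies all data perpendicular to the axis $U_1^{-1}\sigma_zU_1$. By the choice of the constant pulse, the axes of the two gaps in $Y$ are not parallel at any $\delta_j$. The two perpendicular planes therefore span $su(2)$ near each $\delta_j$, which proves the claim.

By density, choose $v_1,\dots,v_{3N}\in C_c^\infty(0,T)$ on whose real span the derivative is invertible. Approximate our pulse in $L^2$ by $\Omega'\in C_c^\infty(0,T)$, without increasing its supremum. The implicit function theorem gives real numbers $x_i$ such that $\Omega'+\sum x_iv_i$ implements $V$ exactly. The $x_i$ tend to zero as the approximation improves. This proves the energy bound in (b), and it carries over the amplitude bound of Supplement A. ∎

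For the energy bound, any dense subspace of $L^2$ can replace $C_c^\infty$. In particular, a finite Fourier series in each quadrature suffices, as in the ansatz of Ref. [1].

***Error-robust gates in the intruded and spectated regimes.—*** We now evaluate $K$. Define the *crowding number* $n_j(\tau)$ as the largest integer $n$ such that at least $n$ entries of $\Lambda$ lie within $n/\tau$ of $\delta_j$. Put

$$
F(\tau)=\sum_{j=1}^Nn_j(\tau).
$$

This function is nonincreasing and lies between $N$ and $N^2$. An isolated cluster of $n$ unresolved entries contributes $n^2$.

**Theorem 2.** *For every $\Lambda$ and every $\tau>0$,*

$$
\frac{F(C\tau)}{C\tau}\le K(\tau)\le\frac{C\,F(\tau/C)}{\tau}.
$$

The proof is in Supplement B. Substituting into $K(T_1)=\bar\Omega^2T_1$ gives $T_0/C\le T_1\le CT_0$, where

$$
T_0=\inf\Big\{T:\ \sum_jn_j(T)\le\bar\Omega^2T^2\Big\}. \tag{14}
$$

By Eq. (5), $T_*\asymp T_0$ whenever $|V_{21}|\ge1/2$. The speed limit of any spectrum can thus be found by counting lines. In the following examples, statements with $\asymp$ refer to such gates.

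*Arbitrary lines.* Always $\sqrt N/\bar\Omega\le T_0\le N/\bar\Omega$. For an explicit constant we use Denisov's inequality, as recorded in Ref. [15, Theorem 2.3]. It states that $|p(0)|\le\frac{\pi N}{2}\|p\|_{L^2[0,1]}$ for every sum $p$ of $N$ exponentials with real frequencies. Repeated frequencies follow by taking limits. Hence $K(\tau)\le\pi^2N^2/4\tau$, and every gate can be implemented in any time

$$
T\ge21\,N/\bar\Omega . \tag{15}
$$

Under a peak bound $|\Omega|\le\Omega_{\max}$, Theorem 1(b) shows that $T=CN^2/\Omega_{\max}$ suffices. Neither time depends on the positions of the lines.

*Many intruders.* Generic couplings give $N=2^d$ distinct lines. If they lie in an interval of length $\bar\Omega$, then $n_j(T)=N$ for $T<N/\bar\Omega$, so

$$
T_*\asymp2^d/\bar\Omega .
$$

If instead their spacings exceed $3\bar\Omega/\sqrt N$, then $n_j(\sqrt N/\bar\Omega)=1$, so

$$
T_*\asymp2^{d/2}/\bar\Omega .
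$$

*Intruders and spectators together.* Equal couplings give $\nu=d+1$ lines with a common spacing $\Delta$. List each line $m$ times. Then $F(T)=\nu^2m^2$ for $T\Delta\le m$, and $F(T)=\nu m^2$ for $T\Delta>3m$. Equation (14) yields

$$
T_*\asymp m\,\min\Big\{\frac{\nu}{\bar\Omega},\ \max\Big\{\frac1\Delta,\frac{\sqrt\nu}{\bar\Omega}\Big\}\Big\}. \tag{16}
$$

For $\sqrt\nu\,\Delta<\bar\Omega<\nu\Delta$, extra drive power therefore gains at most a constant factor in speed. By Eqs. (2) and (15), a pulse of duration $21\nu m/\bar\Omega$ has error at most $(29\nu\epsilon/\bar\Omega)^m$ within $\epsilon$ of every line.

*Arrays.* Consider a bipartite graph of degree at most $d$ with arbitrary known ZZ couplings, and drive one sublattice. The $\sigma_z$ operators of the other sublattice are conserved. Each driven qubit then obeys Eq. (1) with at most $2^d$ lines.

Our pulses give the same element of $SU(2)$ in every sector, so the propagator of the array is exactly the desired tensor product. Two rounds implement any layer of single-qubit gates in time $42\cdot2^d/\bar\Omega$. Exact NOT layers and free evolution then give exact ZZ rotations on a chosen edge by standard refocusing.

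***Discussion.—*** Ref. [1] gave approximate pulses for one intruder and, separately, pulses of first and second order for spectators. Theorem 1 gives exact smooth gates for any number of intruders and any order at once. Theorems 1 and 2 show that their cost is optimal up to constants for each individual spectrum. Theorem 2 also refines the worst-case endpoint inequalities for exponential sums [15] to a two-sided estimate for each set of frequencies.

We close with the limits of these results.

1. The matching bounds concern rms amplitude. Under a peak constraint the lower bounds remain valid, but our upper bound is weaker.
2. The lower bound is empty for diagonal gates, and we do not claim that the constants are sharp.
3. The model has two drive quadratures and the same dipole moment on every line. Unequal moments and transmon leakage, which Ref. [1] includes numerically, are not covered.
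4. The kicks are computed by least squares and spectral factorization. The continuum limit and the smoothing are existence arguments, not closed formulas.

## Supplement A: Peak amplitude

It suffices to show that the kicks of Step 4 obey $\theta_l=O(e')$, where $e'=e_{\lfloor M/2\rfloor}\ge e_M$. Indeed $e'/h\to K(\tau/2)$, and a uniform bound survives weak limits.

*Coefficients of $a$.* The coefficients of $a_l-1$ form a minimum-norm solution of linear constraints. They therefore equal $\overline{p(nh)}$, $n=1,\dots,l$, for some $p\in\mathcal P$, and their squared norm is $e_l$. Each index $n$ has at least $\lfloor M/2\rfloor$ other indices on one side.

The space $\mathcal P$ is invariant under translations and under $p(s)\to\overline{p(-s)}$. So Eq. (8) gives $|p(nh)|^2\le e'e_l\le e'^2$. Every coefficient of $a-1$ is thus at most $e'$ in modulus.

*Coefficients of the ratio.* Let $g=\ln(c/\cos\beta)$, and define

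$$
r=-e^{i\varphi}\sin\beta\;a/c=-e^{i\varphi}\tan\beta\;ae^{-g}=\sum_{n\ge0}r_nz^n .
$$

On the circle, $\mathrm{Re}\,g$ is bounded and

$$
\mathrm{Re}\,g=\tfrac12\ln(1-w)=-\tan^2\!\beta\;\mathrm{Re}(a-1)+O(|a-1|^2).
$$

Since $g$ is analytic and $g(0)$ is real, all its coefficients are $O(e')$ and $\|g\|^2=O(e')$. Pointwise on the circle,

$$
ae^{-g}=1+O(|a-1|+|g|),\qquad ae^{-g}=a-g+O(|a-1|^2+|g|^2).
$$

It follows that

$$
\sum_{n\ge1}|r_n|^2=O(e'),\qquad \sup_{n\ge1}|r_n|=O(e'). \tag{A1}
$$

By Eq. (11), $A(0)\to1$. The last kick has $\tan\theta_L=|B(0)|/A(0)=O(|\rho-1|)$. This is $O(e')$ because $\rho=e^{g(0)}$.

*The other kicks.* We use a linear system of the kind known from nonlinear Fourier analysis [16]. For $1\le m\le L$, let

$$
\mathcal U=R_{L-m}^{-1}Z^{-1}\cdots R_{L-1}^{-1}Z^{-1}R_L^{-1}Q .
$$

It maps $(c,cr)^\top$ to polynomials $(\hat A,\hat B)^\top$ with $0<\hat A(0)\le1$ and $\hat B(0)=0$. On the circle its rows are $(\bar p,\bar q)$ and $z^{-m}(-q,p)$, where $p,q$ are polynomials of degree at most $m$. Therefore

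$$
\bar p+\bar qr=\hat A/c,\qquad -q+pr=z^m\hat B/c .
$$

Let $\mathcal T$ be multiplication by $r$, compressed to polynomials of degree at most $m$. Comparing coefficients gives

$$
\mathcal M\binom pq=\binom{\hat A(0)/c(0)}{0},\qquad \mathcal M=\begin{pmatrix}I&\mathcal T^\dagger\\-\mathcal T&I\end{pmatrix}.
$$

Write $\mathcal M=\mathcal M_0+X$, where $\mathcal M_0$ is obtained by replacing $r$ with $r_0$. Both $\mathcal M$ and $\mathcal M_0$ are the identity plus an anti-Hermitian operator, so their inverses are contractions. Moreover, $\mathcal M_0$ preserves each power of $z$. The identity

$$
\mathcal M^{-1}=\mathcal M_0^{-1}-\mathcal M_0^{-1}X\mathcal M_0^{-1}+\mathcal M_0^{-1}X\mathcal M^{-1}X\mathcal M_0^{-1}
$$

then bounds the block of $\mathcal M^{-1}$ from $z^0$ to $z^m$ by $|r_m|+\sum_{n\ge1}|r_n|^2$.

Equation (9) keeps $c(0)$ bounded away from zero. By Eq. (A1), the top coefficients $(p_m,q_m)$ are thus $O(e')$. Reading them from the product $\mathcal U$ gives

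$$
\|(p_m,q_m)\|=\sin\theta_{L-m}\prod_{L-m<l<L}\cos\theta_l\ \ge\ A(0)\sin\theta_{L-m}.
$$

Hence $\theta_{L-m}=O(e')$. ∎

## Supplement B: Proof of Theorem 2

The proof places a point in the upper half-plane above each line. This regularization, and the Toeplitz argument after it, are modelled on Beurling–Malliavin theory [17,18]. We prove the estimates that we need.

**Lemma.** *Fix $\tau$ and put $r_j=n_j(\tau)/\tau$. There are points $z_j=\delta_j+iy_j$ with $y_j\ge r_j$ such that, for $I=\{j:y_j=r_j\}$,*

$$
\sum_jy_j\le2\sum_{j\in I}r_j,\qquad \sum_j\frac{y_j}{|x-z_j|^2}\le32\tau\quad(x\in\mathbb R). \tag{B1}
$$

*Proof.* For $r\ge r_j$, at most $\tau r$ entries lie within $r$ of $\delta_j$. This follows by applying the maximality of $n_j$ to $n=\lfloor\tau r\rfloor+1$. Hence, for $y\ge r_j$,

$$
\sum_l\frac1{(\delta_j-\delta_l)^2+y^2}\le\int_0^\infty\frac{2r\,\tau\sqrt{r^2+y^2}}{(r^2+y^2)^2}\,dr=\frac{2\tau}{y}. \tag{B2}
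$$

Let $\Phi_j=\sum_ly_l/|z_j-\bar z_l|^2$, and note that $y_j\Phi_j\le N/4$. The map $y_j\mapsto\max\{r_j,\ y_j\Phi_j/(8\tau)\}$ is therefore a continuous self-map of the box $\prod_j[r_j,N/\tau]$. Take a Brouwer fixed point. There $\Phi_j\le8\tau$, with equality for $j\notin I$. By symmetry and Eq. (B2),

$$
8\tau\sum_{j\notin I}y_j\le\sum_{j,l}\frac{y_jy_l}{|z_j-\bar z_l|^2}
\le2\sum_j\sum_{l:\,y_l\le y_j}\frac{y_j^2}{(\delta_j-\delta_l)^2+y_j^2}\le4\tau\sum_jy_j .
$$

This is the first claim. For the second, let $z_j$ be the point nearest to $x$. Then $|z_j-\bar z_l|\le2|x-z_l|$ for all $l$, so the sum is at most $4\Phi_j$. ∎

*Upper bound.* Let $y_{\rm tot}=\sum y_j$, which is at most $2F(\tau)/\tau$. Define

$$
f(\delta)=\prod_j\frac{\delta-\delta_j}{\delta-\bar z_j},\qquad b(\delta)=\prod_j\frac{\delta-z_j}{\delta-\bar z_j}.
$$

Both are analytic and bounded by 1 in the upper half-plane. On the real line $|f-1|^2\le2\,\mathrm{Re}(1-f)$, and likewise for $b$. Closing the contour gives, in $L^2(\mathbb R)$,

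$$
\|f-1\|^2\le2\pi y_{\rm tot},\qquad\|b-1\|^2\le4\pi y_{\rm tot}.
$$

Let $P_\pm$ project onto the Hardy spaces $H^2_\pm$ of the upper and lower half-planes. Put $\sigma=260\tau$, $\eta=1/(2\tau)$ and $\psi=e^{-i\sigma\delta}b$. Since $y_j\ge2\eta$, Eq. (B1) gives

$$
|b(x+i\eta)|^{-2}=\prod_j\Big(1+\frac{4\eta y_j}{(x-\delta_j)^2+(y_j-\eta)^2}\Big)\le e^{16\eta\cdot32\tau}=e^{256}.
$$

So $\bar\psi=e^{i\sigma\delta}/b$ extends boundedly and analytically to the strip $0\le\mathrm{Im}\,\delta\le\eta$. Its modulus on the upper edge is at most $e^{-2}$. Shifting the contour to that edge in the pairing with $H^2_-$ shows that $\mathcal Hg=P_-(\bar\psi g)$ has norm at most $e^{-2}$ on $H_+^2$.

The operator $\mathcal Tg=P_+(\psi g)$ on $H^2_+$ satisfies $\mathcal T\mathcal T^\dagger=1-\mathcal H^\dagger\mathcal H$. It thus has a right inverse of norm at most 2. Choose $g\in H^2_+$ with

$$
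P_+\big[\psi g+e^{-i\sigma\delta}(b-1)\big]=0,\qquad\|g\|\le2\|b-1\| .
$$

Set $a=f(1+g)$, so that $a-1\in H^2_+$. The function $f^\#=f/b$ is bounded and analytic in the lower half-plane, and

$$
e^{-i\sigma\delta}(a-1)=f^\#\big[\psi g+e^{-i\sigma\delta}(b-1)\big]+e^{-i\sigma\delta}(f^\#-1)\in H^2_- .
$$

By the Paley–Wiener theorem, $a=1+\int_0^\sigma k(s)e^{i\delta s}ds$ for some $k\in L^2$. This entire function vanishes on $\Lambda$, because $a/f$ is locally square integrable. Finally,

$$
\int_0^\sigma|k|^2ds\le\frac{(\|f-1\|+\|g\|)^2}{2\pi}\le15\,y_{\rm tot}.
$$

Hence $K(260\tau)\le30F(\tau)/\tau$.

*Lower bound.* Take the pulse of Theorem 1(b) for $V=-i\sigma_x$, so that $E\le13K(T/13)$. In this paragraph and below, $(A,B)=e^{i\delta t/2}(U_{11},U_{21})$. These functions obey

$$
\dot A=-i\Omega^*B,\qquad\dot B=i\delta B-i\Omega A .
$$

Consequently $|A|\le1$ for $\mathrm{Im}\,\delta\ge0$, and $|A|\le e^{T|\mathrm{Im}\,\delta|}$ everywhere. At $\delta=iy$, Young's inequality gives $\|B\|_{L^2(0,T)}\le\sqrt E/y$, and hence $|A-1|\le E/y$. From now on $A$ is taken at $t=T$, where it vanishes on $\Lambda$.

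Let $u=-\ln|A|$. The canonical factorization of $A$ has no singular factor, since $A$ is entire and $A(iy)\to1$. Thus

$$
u(z)=\sum_\zeta\Gamma(z,\zeta)+\frac1\pi\int\frac{\mathrm{Im}\,z\;u(x)}{|z-x|^2}\,dx,\qquad \Gamma(z,\zeta)=\ln\Big|\frac{z-\bar\zeta}{z-\zeta}\Big| ,
$$

where $\zeta$ runs over the zeros in the upper half-plane. Let $\mu$ have mass $2\,\mathrm{Im}\,\zeta$ at each such zero and density $u(x)/\pi$ on $\mathbb R$. We have $\Gamma\ge2\,\mathrm{Im}\,z\,\mathrm{Im}\,\zeta/|z-\bar\zeta|^2$. By Fatou's lemma, the total mass of $\mu$ is at most $\liminf_{y\to\infty}y\,u(iy)\le E$.

Apply the Lemma with $\tau=100T$. For $j\in I$, let $\ell_j$ be the horizontal segment of half-length $y_j=r_j$ centred at $z_j$. There are $n_j$ zeros of $A$ within $r_j$ of $\delta_j$. Divide them out and apply the maximum principle on the circle of radius $100r_j=n_j/T$ about $\delta_j$. This gives

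$$
|A|\le e^{n_j}(3/99)^{n_j}\le e^{-2n_j}\quad\text{on }\ell_j . \tag{B3}
$$

On the other hand, the mean of $u$ over $\ell_j$ is at most

$$
8\pi\int\frac{y_j}{|z_j-\bar\zeta|^2}\,d\mu(\zeta). \tag{B4}
$$

We check this for each part of $\mu$, with $z\in\ell_j$.

- For real $\zeta$, use $|z_j-\zeta|\le2|z-\zeta|$.
- For a zero with $|\zeta-z_j|\ge2y_j$, use $\Gamma\le2y_j\,\mathrm{Im}\,\zeta/|z-\zeta|^2$ and $|z_j-\bar\zeta|\le4|z-\zeta|$.
- For a nearer zero, use $\int_{\mathbb R}\Gamma(x+iy_j,\zeta)\,dx\le2\pi\,\mathrm{Im}\,\zeta$ and $|z_j-\bar\zeta|\le4y_j$.

Sum Eqs. (B3) and (B4) over $j\in I$, and use both parts of Eq. (B1):

$$
F(\tau)\le2\sum_{j\in I}n_j\le8\pi\cdot32\tau\,E .
$$

Thus $F(100T)\le CT\,K(T/13)$. Since $F$ is nonincreasing, both bounds take the form stated in Theorem 2. ∎

## References

[1] X.-H. Deng, Y.-J. Hai, J.-N. Li and Y. Song, arXiv:2103.08169.

[2] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).

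[3] K. Khodjasteh, D. A. Lidar and L. Viola, Phys. Rev. Lett. **104**, 090501 (2010).

[4] J. Zeng, X.-H. Deng, A. Russo and E. Barnes, New J. Phys. **20**, 033011 (2018).

[5] C. L. Epstein, J. Magn. Reson. **167**, 185 (2004); J. F. Magland, arXiv:0903.4363.

[6] L. Van Damme, Q. Ansel, S. J. Glaser and D. Sugny, arXiv:1704.07653; Q. Ansel, S. J. Glaser and D. Sugny, arXiv:2010.12454.

[7] X. Cao, J. Cui, M. H. Yung and R.-B. Wu, arXiv:2309.05360.

[8] J. Zeng and X.-H. Deng, arXiv:2510.07183.

[9] L. Balada Gaggioli, arXiv:2610.21596.

[10] N. H. Le, M. Cykiert and E. Ginossar, arXiv:2110.07737.

[11] A. Dey, M. T. Johnsson and D. Burgarth, arXiv:2502.04102.

[12] J. Pauly, P. Le Roux, D. Nishimura and A. Macovski, IEEE Trans. Med. Imaging **10**, 53 (1991).

[13] A. Máté and P. Nevai, Ann. of Math. **111**, 145 (1980).

[14] B. Luy, K. Kobzar, T. E. Skinner, N. Khaneja and S. J. Glaser, J. Magn. Reson. **176**, 179 (2005).

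[15] T. Erdélyi, *Inequalities for exponential sums*, arXiv:1602.02315.

[16] M. Alexis, L. Lin, G. Mnatsakanyan, C. Thiele and J. Wang, arXiv:2407.05634.

[17] J. Mashreghi, F. Nazarov and V. Havin, St. Petersburg Math. J. **17**, 699 (2006).

[18] N. Makarov and A. Poltoratski, Invent. Math. **180**, 443 (2010).
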